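# Complete Low-Energy Spectrum of the Partially Solvable Anisotropic *t-J* Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The anisotropic *t-J* chain with inverse-square hopping and exchange inherits some of its eigenstates from the multicomponent Sutherland model. It is proved that the remaining states stay out of the low-energy spectrum. This holds for every odd anisotropy parameter $\lambda\ge3$ and any mixture of holes and down spins, provided that their total density is below a positive constant independent of the system size. A Jastrow function is then a ground state of its sector, and all levels in a size-independent window above it are obtained with their multiplicities. The long-range XXZ chain is included. The proof rests on an operator inequality between the lattice Hamiltonian and the Cherednik operators of the continuum model.

---

Several lattice models with inverse-square interaction share a part of their spectrum with the Sutherland model [1]. Haldane found this for the XXZ chain [2], Ha and Haldane for SU($n$) particles [3], and Saiga, Kato and Kuramoto for an anisotropic *t-J* model [4]. Away from the isotropic point, the construction gives no information about the other eigenstates, the "missing states" of Sutherland [5]. In particular, it does not exclude that one of them lies below the Jastrow state.

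The identification of the ground state and the low-lying levels has therefore relied on diagonalization of small rings [3,6,7]. Tu *et al.* [6] write a closely related one-component Hamiltonian in terms of operators that annihilate the Jastrow state. One square enters with a negative sign, however, so no lower bound results. We know of no published proof for the model of Ref. [4] with $\lambda>1$.

In this Letter we prove that, at small fixed density, the missing states are separated from the ground state by a gap that does not close with the system size. The approach is to bound the lattice Hamiltonian from below, on its whole Hilbert space, by a function of the conserved quantities of the continuum model.

We begin with the model. Take a ring of $N$ sites with $M$ down spins and $Q$ holes, and put $n=M+Q$. Let $d(r)=(N/\pi)|\sin(\pi r/N)|$ and $d_{ij}=d(x_i-x_j)$. In Ref. [4] the eigenvalue problem is brought to the form

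$$
t\sum_{i}\sum_{r=1}^{N-1}\frac{\psi(\dots,x_i+r,\dots)}{d(r)^2}+t\sum_{i<j}\frac{\lambda(\lambda+P_{ij})}{d_{ij}^2}\psi=(E-E_{\rm rest})\psi . \tag{1}
$$

Here $t>0$, $P_{ij}$ exchanges coordinates, and $E_{\rm rest}$ is constant in each sector $(M,Q)$. The amplitude vanishes at coinciding sites, and (1) is imposed elsewhere. It is symmetric in the down spins and antisymmetric in the holes. We fix an odd $\lambda\ge3$. For $Q=0$ this is the XXZ chain with anisotropy $\lambda(\lambda+1)/2$.

All wave functions below have momenta $k_i\in(2\pi/N)\mathbb Z-\pi$. A *lattice state* $F$ is the trigonometric interpolant of $e^{-{\rm i}\pi\sum x_i}\psi$ with $-\pi\le k_i<\pi$. Its norm in $L^2([0,N]^n)$ equals that of $\psi$. We write $O(F)=\langle F,OF\rangle$, and $\int'$ denotes integration over all variables except $x_i,x_j$. Put

$$
T(F)=\sum_i\|\partial_iF\|^2,\qquad g_{ij}=\lambda(\lambda+1)|F_+|^2+\lambda(\lambda-1)|F_-|^2,\qquad F_\pm=\tfrac12(1\pm P_{ij})F .
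$$

Up to a constant, the operator in (1) is $(t/2)H_{\rm lat}$, where

$$
H_{\rm lat}=T+V_{\rm lat},\qquad V_{\rm lat}(F)=\sum_{i\ne j}\ \sum_{x_i\ne x_j\in\mathbb Z_N}\int'\frac{g_{ij}}{d_{ij}^2}. \tag{2}
$$

The Sutherland Hamiltonian is $H=T+V$, with $V(F)=\sum_{i\neq j}\int g_{ij}/d_{ij}^2$. Its form domain consists of the functions with finite $T$ that vanish whenever $x_i=x_j$.

We use the following standard facts [8,9]. One has $H=\sum_iY_i^2$, where the Cherednik operators

$$
Y_i=-{\rm i}\partial_i+\frac{\pi\lambda}{N}\sum_{j\ne i}\Big[{\rm sgn}(i-j)-{\rm i}\cot\frac{\pi(x_i-x_j)}N\Big]P_{ij} \tag{3}
$$

are self-adjoint and commute. Let $z_j=e^{2\pi{\rm i}x_j/N}$ and $\Delta=\prod_{i<j}\sin[\pi(x_i-x_j)/N]$. A *label* is a sequence $\nu_1\ge\dots\ge\nu_n$ in $\mathbb Z+(N+n-1)/2$. As $\mu$ runs over the rearrangements of all labels, the nonsymmetric Jack polynomials $E_\mu$ give an orthogonal basis $\Delta^\lambda E_\mu$ of $L^2$. The eigenvalues of the $Y_i$ on a function with label $\nu$ are a rearrangement of

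$$
p_i(\nu)=\frac{2\pi}N\Big[\nu_i+\lambda\Big(\frac{n+1}2-i\Big)\Big]. \tag{4}
$$

The $E_\mu$ whose labels are dominated by $\nu$ span the same space as the corresponding monomials $z^\mu$.

It follows that the functions with label $\nu$ carry the same representation of the permutation group as the monomials. If $\nu$ has $\ell$ distinct entries, it therefore occurs $\binom{\ell}{M}$ times in the sector $(M,Q)$. Its energy is [10]

$$
e(\nu)=\sum_ip_i^2=\Big(\frac{2\pi}N\Big)^2\Big[\sum_i\nu_i^2+\lambda\sum_{i<j}|\nu_i-\nu_j|+\frac{\lambda^2n(n^2-1)}{12}\Big]. \tag{5}
$$

Let $e_0$ be the minimum of (5) over labels with $\ell\ge M$. If all $|p_i|<\pi$, the eigenfunction is a lattice state and an eigenfunction of $H_{\rm lat}$ with the same energy [4].

Our result is the following.

**Theorem.** *For each odd $\lambda\ge3$ there is $\kappa_\lambda\in(0,1]$ such that, for all $N$ and $n$ and every lattice state $F$ of any permutation symmetry,*

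$$
H_{\rm lat}(F)\ \ge\ \sum_i\langle F,\min(Y_i^2,\kappa_\lambda^2)F\rangle . \tag{6}
$$

*If $(M+Q)/N\le\kappa_\lambda/(10\pi\lambda)$, the lowest eigenvalue of $H_{\rm lat}$ in the sector $(M,Q)$ is $e_0$, and it is attained by a Jastrow function. The spectrum below $e_0+\kappa_\lambda^2/2$ consists exactly of the values (5) in that range, each label contributing $\binom{\ell}{M}$ states.*

We first deduce the spectral statement from (6). Consider a label of the sector with some $|p_i|>\kappa_\lambda$. Replace that entry by an unused value of modulus at most $n$. This preserves $\ell\ge M$. With $\rho=n/N$, the new momentum is at most $2\pi\lambda\rho$ in modulus, and each other momentum moves by at most $2\pi\lambda/N$. Hence $\sum_i\min(p_i^2,\kappa_\lambda^2)$ drops by at least

$$
\kappa_\lambda^2-(2\pi\lambda\rho)^2-4\pi\lambda\rho\kappa_\lambda\ge\kappa_\lambda^2/2 .
$$

Repeating the step, we end at a label with all $|p_i|\le\kappa_\lambda$. The original sum was thus at least $e_0+\kappa_\lambda^2/2$. The eigenfunctions with all $|p_i|\le\kappa_\lambda$ span an invariant subspace on which $H_{\rm lat}=H$. On its orthogonal complement in the sector, (6) gives $H_{\rm lat}\ge e_0+\kappa_\lambda^2/2$.

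To minimize (5), assign $M$ distinct entries to the down spins. For fixed values of these, all holes may be put at one value $\nu_{\rm h}$ that minimizes their one-body cost. The down spins then have the convex one-body cost $\nu^2+\lambda Q|\nu-\nu_{\rm h}|$. Both this cost and their mutual term are minimized by consecutive values, with mean $\nu_{\rm s}$, say. The Jastrow function

$$
\Delta^\lambda\prod_{i<j\le M}\sin\frac{\pi(x_i-x_j)}N\ \prod_{i\le M}z_i^{\nu_{\rm s}}\prod_{j>M}z_j^{\nu_{\rm h}}
$$

contains only labels dominated by this minimizer. Domination cannot raise (5), so the function has energy $e_0$. It is the state of Ref. [4] with $J_{\rm s}=N/2+\nu_{\rm s}$ and $J_{\rm h}=N/2+\nu_{\rm h}$.

The rest of the Letter proves (6) by induction on the particle number. The ring is divided into arcs, using the IMS localization in its Fock-space form [11]. The main difficulty comes from the down spins. For a symmetric pair, the interpolant need not vanish at $x_i=x_j$ between lattice sites, so $V(F)$ can be infinite. We cut off this singularity at a small cost, and remove the cost again at each step of the induction. Below, $C$ and the constants in $\lesssim$ depend only on $\lambda$.

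Our starting point is a convexity property of the continuum model. Let $\mathcal K\subset\mathbb R^n$ be convex and permutation invariant. Then the trigonometric polynomials divisible by $\Delta^\lambda$ with Fourier support in $\mathcal K$ are exactly the combinations of eigenfunctions with $p(\nu)\in\mathcal K$.

Indeed, an eigenfunction has its support in the convex hull of the rearrangements of $p(\nu)$. Conversely, the Newton polytope of a product is the sum of the Newton polytopes. If $\Delta^\lambda u$ is supported in $\mathcal K$, every monomial of $u$ therefore has a label with $p(\nu)\in\mathcal K$. The labels it dominates have the same property, which proves the assertion. The argument applies equally to a product of independent Sutherland models.

Let $\chi_I$ be periodic trigonometric polynomials with frequencies in $[-\delta,\delta]$ and $\sum_I|\chi_I|^2=1$. For an assignment $a=(a_1,\dots,a_n)$ of indices, put $G_a=G\prod_i\chi_{a_i}(x_i)$. The map $G\mapsto(G_a)$ is an isometry. Particles with the same index form a *block*. We denote by $Y_i^a$ the operators (3) formed within each block, and by $H^a$ the sum of the block Hamiltonians.

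Let $\varphi\ge0$ be even and convex, and set $\varphi_\delta(p)=\varphi((|p|-\delta)_+)$. By the support property, the isometry maps the spectral subspace $\sum_i\varphi(Y_i)\le s$ into the subspace $\sum_i\varphi_\delta(Y^a_i)\le s$. The spectral weight above $s$ can thus only decrease; this is the spectral order of Olson [12]. Integration over $s$ gives

$$
\sum_i\langle G,\varphi(Y_i)G\rangle\ge\sum_{a,i}\langle G_a,\varphi_\delta(Y_i^a)G_a\rangle . \tag{7}
$$

We always average over the two choices $\{\chi_I\}$ and $\{\bar\chi_I\}$, which cancels the current term in the kinetic energy. On the form domain we then have

$$
H(G)-\sum_aH^a(G_a)=V[\omega](G)-\mathcal I(G),\qquad \omega(x,y)=1-\sum_I|\chi_I(x)\chi_I(y)|^2 . \tag{8}
$$

Here $V[\omega]$ is $V$ with the weight $\omega(x_i,x_j)$ inserted, and $\mathcal I=\sum_{i,I}|\chi_I'(x_i)|^2$. Bernstein's inequality gives $\mathcal I\le n\delta^2$.

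Next we collect estimates for *band-limited* functions, meaning those with all $|k_i|\le4$. Let $w(d)=(1+d^2)^{-1}$ and

$$
B(F)=\sum_{i\ne j}\int dy\int'|F|^2_{x_i=x_j=y},\qquad W(F)=\sum_{i\ne j}\int w(d_{ij})|F|^2 .
$$

A band-limited function is reproduced by convolution with a smooth, rapidly decreasing kernel. Hence $W(\partial_iF)\lesssim W(F)$, and with the other variables fixed,

$$
\sup_{x_i:\,d_{ij}\le1}|\partial_i^qF|^2\lesssim\int w(d_{ij})|F|^2dx_i\qquad(q=0,1,2). \tag{9}
$$

In particular $B\lesssim W$. Expanding about the diagonal gives

$$
\sum_{i\ne j}\int_{d_{ij}<s}|F|^2\lesssim sB+s^3W\qquad(s\le1). \tag{10}
$$

We shall use one counting argument three times. Divide the ring into equal cells of length between $\sigma/4$ and $\sigma/2$, or take a single cell if $\sigma>N$. Let $n_c$ be the occupation of cell $c$ and $e_c=(n_c-1)_+$. Let $N_\sigma$ be the number of ordered pairs with $d_{ij}<\sigma$. If a symmetric kernel $k\ge0$ has row sums at most $K$ over the occupied cells, then

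$$
\sum_{c,c'}k(c,c')\,n_ce_{c'}\le K\sum_c(e_c+e_c^2)\le KN_\sigma . \tag{11}
$$

The first consequence is

$$
W\lesssim T+B . \tag{12}
$$

Let $d_i$ be the distance from particle $i$ to its nearest neighbor. Hardy's inequality in $x_i$, on each interval between the other particles, gives $\sum_i\int w(d_i)|F|^2\lesssim T+B$. For $\sigma\le1$ we also have, pointwise,

$$
\sum_{i\ne j}w(d_{ij})\lesssim\sigma^{-2}\sum_iw(d_i)+\sigma^{-1}N_\sigma .
$$

The last term bounds the contribution of the excess occupations, by (11). The first bounds the sum over distinct occupied cells, because $q$ consecutive gaps obey $(h_1+\dots+h_q)^{-2}\le q^{-3}\sum_j h_j^{-2}$. With (10) we get $W\lesssim\sigma^{-2}(T+B)+\sigma^2W$. A small fixed $\sigma$ proves (12).

Now let $n\le m$, with $m\ge2$, and put $b_i=\sum_{j\ne i}d_{ij}^{-1}$. If $j$ is the $q$th nearest particle to $i$, then $b_j\ge q/(2d_{ij})$. Hence $\sum_j(d_{ij}b_j)^{-1}\lesssim\log m$. The coefficient of $P_{ij}$ in (3) has modulus $\lambda/d_{ij}$, so the Schwarz inequality gives

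$$
\|(Y_i+{\rm i}\partial_i)G\|^2\lesssim\log m\sum_j\int\frac{b_j}{d_{ij}}|P_{ij}G|^2=\log m\,\|b_iG\|^2 .
$$

Split $G$ by a smooth cutoff in $b_i/s$ that passes from 1 to 0 on $[1,2]$. Apply this bound to the first part and $\min(Y_i^2,s^2)\le s^2$ to the second. Since $|\partial_ib_i|\le b_i^2$, we find for every $s>0$

$$
\langle G,\min(Y_i^2,s^2)G\rangle\lesssim\int_{b_i\le2s}|\partial_iG|^2+\log m\int\min(b_i,s)^2|G|^2 . \tag{13}
$$

Here $G$ need not be band-limited or vanish on the diagonals. The bound holds also for $Y_i^a$, since restricting to a block only lowers $b_i$.

To estimate the last integral, take any $\sigma>0$. One particle from each occupied cell, at distance at least $\sigma$, contributes at most $L=C\sigma^{-1}\log m$ in total to $b_i$. Thus $b_i\le L+b_i'$, where, with $c_i$ the cell of particle $i$,

$$
b_i'=\sum_{j:\,d_{ij}<\sigma}\frac1{d_{ij}}+\frac C\sigma\sum_c\frac{e_c}{1+|c-c_i|}.
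$$

For $s\ge1/\sigma$, (11) gives $\sum_i\min(b_i',s)\lesssim\log m\sum_{d_{ij}<\sigma}\min(d_{ij}^{-1},s)$. Sum (10) over dyadic distances, and use $1/d\lesssim\sigma w(d)$ for $1\le d<\sigma$. This yields

$$
\sum_i\int\min(b'_i,s)|F|^2\lesssim\log m\,\big[B\log(2+s)+\min(\sigma,\sigma^2)W\big]. \tag{14}
$$

We fix the exponents

$$
\beta=1/200,\qquad\alpha=1-\beta/8,\qquad\gamma=\beta/40 .
$$

We have $|p|^\alpha\lesssim L^\alpha+\int_L^\infty\min(p^2,s^2)s^{\alpha-3}ds$ and $\min(b_i,s)^2\lesssim L^2+s\min(b_i',s)$. Therefore (13) and (14) imply

$$
\begin{aligned}
\sum_i\langle F,|Y_i|^\alpha F\rangle\lesssim{}&L^{\alpha-2}T+mL^\alpha\log m\,\|F\|^2\\
&+L^{\alpha-1}\log^2m\,\big[B\log(2+L)+\min(\sigma,\sigma^2)W\big].
\end{aligned} \tag{15}
$$

We turn to the lattice interaction. Localization widens the band, so we work in the class $\mathcal C(K)$, $\pi\le K\le4$. It consists of the functions with all $|k_i|\le K$ that vanish when $x_i=x_j\in\mathbb Z_N$. Put

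$$
B'(F)=\sum_{i\ne j}\sum_{x\in\mathbb Z_N}\int'|\partial_iF|^2_{x_i=x_j=x}.
$$

Then

$$
B'\lesssim T\ \text{ on }\mathcal C(K),\qquad B\lesssim B'\ \text{ on lattice states}. \tag{16}
$$

For the first bound, fix $i$ and $x$, and let $G=\partial_iF|_{x_i=x}$. Evaluation at $x_j=x$ is, up to a bounded factor, a rank-one projection in the variable $x_j$. The product of two such projections annihilates $G$, so their squared norms add up to at most $C\|G\|^2$. Summation over $x$ and $i$ gives $CT$. For the second bound, a lattice state satisfies $F|_{x_i=x_j=y}=\xi(y)\sin\pi y$, where $\xi$ involves fewer than $N$ consecutive momenta. Hence $\int|\xi|^2=\sum_x|\xi(x)|^2$, and $\pi|\xi(x)|=|(\partial_i+\partial_j)F|$ at $x_i=x_j=x$.

Let $V_{\rm fp}$ be $V$ with the integral over $x_i-x_j$ taken as a Hadamard finite part. With $G_{ij}(x_i,x_j)=\int'g_{ij}$, define

$$
U(F)=\sum_{i\ne j}\Big[\frac12\sum_{x\in\mathbb Z_N}\partial_i\partial_jG_{ij}(x,x)+4\pi^2\int G_{ij}(y,y)\cos4\pi y\,dy\Big].
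$$

Clearly $|U|\lesssim B+B'$ on $\mathcal C(K)$. We claim that

$$
\begin{aligned}
V_{\rm lat}&=V_{\rm fp}+U&&\text{on lattice states},\\
|V_{\rm lat}-V_{\rm fp}-U|&\lesssim\delta\,(T+B)&&\text{on }\mathcal C(\pi+\delta).
\end{aligned} \tag{17}
$$

Only Fourier components $(q,q')$ of $G_{ij}$ with $q+q'\in2\pi\mathbb Z$ contribute. We use

$$
\sum_{r=1}^{N-1}\frac{e^{{\rm i}qr}}{d(r)^2}={\rm const}-\frac{q(2\pi-q)}2\quad(0\le q\le2\pi),\qquad {\rm fp}\!\int_0^N\frac{e^{{\rm i}qr}}{d(r)^2}dr=-\pi|q| .
$$

The constant drops out because $G_{ij}(x,x)=0$ on the lattice. The multiplier of $V_{\rm fp}+U$ is $-qq'/2$, with $-\pi|q|$ added if $q+q'=0$, and $2\pi^2$ added if $q+q'=\pm4\pi$. It agrees with the lattice multiplier when $|q|,|q'|\le2\pi$, which proves the first line.

Otherwise the lattice multiplier is lower by $2\pi s$, or by $\pi s$ if $q+q'=\pm4\pi$, where $s=\max(|q|,|q'|)-2\pi\le2\delta$. The function $s_+$, cut off smoothly beyond $2\delta$, has a kernel bounded by $C\delta^2w(\delta d)$, as two summations by parts show. Moreover, $|q|>2\pi$ requires $|k_i|>2$ in both factors of $g_{ij}$. Let $h$ be smooth and compactly supported, equal to 0 for $|k|\le1$ and to 1 for $2\le|k|\le4$. The difference in (17) is then at most

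$$
C\sum_i\int\sum_{j\ne i}\delta^2w(\delta d_{ij})\,|h(k_i)F|^2 .
$$

Take cells with $\sigma=1$, and count the particles other than $i$. The sum over $j$ is at most $C\delta+C\delta^2\sum_ce_cw(\delta\,d(x_i-c))$. The first term contributes $C\delta T$. The second is a weight that changes by at most a factor $C(1+r^2)$ when $x_i$ moves by $r$, so the convolution $h(k_i)$ may be dropped in it. By (11) it contributes $C\delta W$. Now (12) completes the proof of (17).

The Hamiltonian used in the induction is

$$
H_{u,v}=T+V_{\rm fp}+U+uB-vB' .
$$

By (16), choose $v_0>0$ with $v_0B'\le T/2$, and $u_0>0$ with $4u_0B\le v_0B'$ on lattice states. We keep $u\in[u_0,2u_0]$ and $v\in[v_0/2,v_0]$. Since $V_{\rm lat}\ge0$, (17) gives, for a small $\delta_0>0$,

$$
H_{u,v}\le H_{\rm lat}\ \text{ on lattice states},\qquad H_{u,v}\gtrsim T+B\ \text{ on }\mathcal C(\pi+\delta_0). \tag{18}
$$

An eigenfunction $F$ with all $|p_i|\le1$ vanishes at least to third order on the diagonals. The associated sesquilinear form therefore satisfies

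$$
H_{u,v}(G,F)=\langle G,HF\rangle\qquad(G\in\mathcal C(K)). \tag{19}
$$

We shall compare $H_{u,v}$ with

$$
S_A=\sum_if_A(Y_i),\qquad f_A(p)=\min(p^2,A|p|^\alpha).
$$

The two branches meet at $\kappa_A=A^{1/(2-\alpha)}$. Split $f_A$ into $f_A^<=\min(p^2,\kappa_A^2)$ and $f_A^>=f_A-f_A^<\ge0$, and write $S_A=S^<+S^>$ accordingly. For $0\le\tau\le1$,

$$
f_A-\tau f_A^>\ge f_{(1-\tau)A},\qquad f_A+\tau f_A^>\le f_{(1+\tau)A}. \tag{20}
$$

A superscript $a$ again means the sum over blocks.

We now extend the localization to functions that do not vanish on the diagonals. Let $0<\kappa\le\delta_0$ and $A_*=\kappa^{2-\alpha}$. For large $m$, put

$$
\delta=\kappa m^{-2\beta},\qquad R=\kappa^{-1}m^{1-\beta},\qquad\eta=(\delta R)^{-1}=m^{-1+3\beta},\qquad\epsilon=m^{-1+4\beta}.
$$

Suppose $N\ge2R$, and divide the ring into equal arcs $I$ of length in $[R,2R)$. Convolve the indicator of each arc with the probability density proportional to $[\sin(\pi qx/N)/\sin(\pi x/N)]^6$, where $q=\lfloor\delta N/6\pi\rfloor$. By the Fejér–Riesz theorem, the result is $|\chi_I|^2$ with $\chi_I$ having frequencies in $[0,\delta]$. The density is at most $C\delta(1+\delta\,d(x))^{-6}$. Consequently,

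$$
\omega(y,y)\lesssim\zeta(y)^2,\qquad\zeta(y)=\big(1+\delta\,{\rm dist}(y,\text{ends of the arcs})\big)^{-2}.
$$

Let ${\rm Av}$ denote the average over all rotations of the arcs and over complex conjugation. Then ${\rm Av}\,\zeta\le{\rm Av}\,\zeta^{2/3}\lesssim\eta$.

Let $F$ be normalized and band-limited, with $n\le m$, and let $A_*/4\le A\le A_*$. We claim that, with $A'=(1+Cm^{-\gamma})A$,

$$
S_A(F)\le{\rm Av}\Big[\sum_aS^a_{A'}(F_a)+V_{\rm fp}[\omega](F)-\mathcal I(F)\Big]+C\mathcal E, \tag{21}
$$

where $\mathcal E=m^{-\gamma}(\kappa^2+B+T/m)$.

To prove this, introduce the symmetric cutoff

$$
\theta=\min\Big(1,\ \min_{i\ne j}\frac{d_{ij}}{\epsilon\,\zeta(x_j)}\Big),\qquad Z=\{\theta<1\},\qquad r=(1-\theta)F .
$$

It satisfies $|\partial_i\theta|\lesssim b_i1_Z$. Since $\epsilon\zeta\gtrsim m^{-3}$, (12) shows that $\theta F$ is in the form domain, with $H(\theta F)\lesssim m^6(T+B)$. Using the estimate (10) at fixed $x_j$, and then averaging, we obtain for band-limited $G$

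$$
{\rm Av}\,\|1_ZG\|^2\lesssim\eta\epsilon\,[B(G)+\epsilon^2W(G)],\qquad\eta\epsilon=m^{-2+7\beta}. \tag{22}
$$

Apply (7) and (8) to $\theta F$, with the convex function $\varphi=p^2-f_A$. The quantity $p^2-\varphi_\delta(p)$ is bounded both by $p^2$ and by $A|p|^\alpha+2\delta|p|$. Also,

$$
\delta|p|\le\delta(\delta m^8)^{1-\alpha}|p|^\alpha+m^{-8}p^2\le A_*m^{-\beta}|p|^\alpha+m^{-8}p^2 .
$$

The last term costs at most $Cm^{-8}[H(\theta F)+m\delta^2]\lesssim\mathcal E$. With $A_1=A+2A_*m^{-\beta}$ we thus have

$$
{\rm Av}\,S_A(\theta F)\le{\rm Av}\Big[\sum_aS^a_{A_1}(\theta F_a)+V[\omega](\theta F)-\mathcal I(\theta F)\Big]+C\mathcal E. \tag{23}
$$

It remains to remove $\theta$ from each term. For $\mathcal I$ the cost is $m\delta^2{\rm Av}\|1_ZF\|^2\lesssim\mathcal E$.

For the potential, fix $x_j=y$, and let $s=\epsilon\zeta(y)$. Let $G(x)\ge0$ be the value of $\omega g_{ij}$ at $x_i=y+x$. We have $\theta\le\min(1,d(x)/s)$. In the Taylor expansion of $G$ the linear term integrates to zero, so

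$$
\int\min\Big(1,\frac{d^2}{s^2}\Big)\frac G{d^2}-{\rm fp}\!\int\frac G{d^2}\lesssim\frac{G(0)}s+s\sup_{d\le1}|G''| .
$$

By (9) and $\omega(y,y)\lesssim\zeta(y)^2$, the averaged total cost is at most $C(\eta/\epsilon)B+C\eta\epsilon W\lesssim\mathcal E$.

We treat $S^a$ next. The left side of (23) is covered by the same estimates, with a single block and $F_a=F$.

For the part $S^>$, repeat the derivation of (15) for the functions $r_a$, with $\sigma=m^{-3/5}$. We have

$$
\sum_a|r_a|^2\le1_Z|F|^2,\qquad \sum_a|\partial_ir_a|^2\lesssim1_Z\big(|\partial_iF|^2+(1+b_i^2)|F|^2\big).
$$

The integrals $T$ and $\|F\|^2$ in (15) are therefore restricted to $Z$. Applying (22) to $F$ and to $\partial_iF$, we find

$$
\begin{aligned}
{\rm Av}\sum_aS^{>,a}(r_a)&\lesssim\log^3m\,\Big[m^{-8/5+7\beta}W+m^{-2/5+7\beta}(B+\epsilon^2W)+m^{-3\gamma}(B+m^{-6/5}W)\Big]\\
&\lesssim m^{-\gamma}\mathcal E .
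\end{aligned}
$$

Any positive form $O$ obeys $|O(F-r)-O(F)|\le\tau O(F)+2\tau^{-1}O(r)$ for $0<\tau\le1$. Take $\tau=m^{-\gamma}$. By (20), removing $\theta$ from $S^>$ costs $C\mathcal E$ and a relative change $\tau$ in the parameter $A$.

The part $S^<$ has norm at most $C\kappa^2m$. Since $T\lesssim m$ and $W\lesssim m+B$, (22) gives ${\rm Av}\|r\|^2\lesssim m^{-2+7\beta}(1+B)$. The term quadratic in $r$ is thus at most $C\mathcal E$. As $r$ is supported in $Z$, the cross term is also at most $C\mathcal E$ once we show

$$
{\rm Av}\sum_a\|1_ZS^{<,a}F_a\|^2\lesssim\kappa^4m^{2-9\beta}(1+B). \tag{24}
$$

Fix a block $I$ with $n_I$ particles and Hamiltonian $H_I$. Its term $S_I^<$ has norm at most $C\kappa^2n_I$. It commutes with $H_I$ and with functions of the outside coordinates. Put $\Lambda=m^{8/5}$ and $G=1(H_I\le\Lambda)S_I^<F_a$. A configuration in $Z$ contains a close pair of one of three kinds.

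(i) Both particles are outside the block. The indicator of this event commutes with $S_I^<$.

(ii) Both are inside. Since $H_I\ge\lambda(\lambda-1)\sum_{i\ne j\in I} d_{ij}^{-2}$, this event has weight at most $C\epsilon^2\Lambda\|G\|^2$.

(iii) One is outside, at a point $y$, and a block particle lies within $s=C\epsilon\zeta(y)$ of it. Fix the outside coordinates, and put $s'=(s/\Lambda)^{1/3}\ge s$. The event that two block particles lie within $s'$ of $y$ has relative weight at most $Cs'^2\Lambda$, as in (ii). If only particle $i$ does so, use

$$
\int_{|x_i-y|<s}|G|^2dx_i\lesssim\int_{|x_i-y|<s'}\Big(\frac s{s'}|G|^2+s'^2|\partial_iG|^2\Big)dx_i ,
$$

and sum over the disjoint events labeled by $i$. Altogether the relative weight is at most $C(s^2\Lambda)^{1/3}$.

Summing over blocks gives $\|1_ZS^{<,a}F_a\|\lesssim\kappa^2m\,q_a$, where

$$
q_a^2=\|1_ZF_a\|^2+\epsilon^2\Lambda\|F_a\|^2+(\epsilon^2\Lambda)^{1/3}\sum_j\int\zeta(x_j)^{2/3}|F_a|^2+\sum_I\|1(H_I>\Lambda)F_a\|^2 .
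$$

After summation over $a$ and averaging, the first three terms are bounded by constants times $m^{-2+7\beta}(1+B)$, $m^{-0.36}$ and $m^{-0.105}$. For the fourth, use $1(H_I>\Lambda)\le\Lambda^{-1}\sum_{i\in I}\min((Y_i^a)^2,\Lambda)$. Then (13) and (14), with $\sigma=m^{-1/4}$, bound it by

$$
C\Lambda^{-1}\log^3m\,\big[m^{3/2}+\Lambda^{1/2}(B+m^{-1/2}W)\big]\lesssim m^{-1/10}\log^3m\,(1+B).
$$

Since $9\beta=0.045$, this proves (24), and with it (21).

One more estimate is needed, for blocks that keep most of the particles. Let $G\in\mathcal C(\pi+\delta_0)$ describe more than $m/2$ and at most $m$ particles, and let $A\le A_*$. Fix an arc of length at most $4R$, and let $X$ be the event that some particle is outside it. For large $m$ we claim

$$
S_A(G)\le H_{u,v}(G)+\kappa^2m^{1+\beta}\|1_XG\|^2 . \tag{25}
$$

Indeed, (15) with $\sigma=\kappa^{-1}m^{-\beta/2}$ and (12) give

$$
S_A(G)\lesssim m^{-\beta(1-\alpha)/2}\log^3m\,\big[\kappa^2m^{1+\beta}\|G\|^2+T(G)+B(G)\big].
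$$

Divide the arc into about $\min(m,R)/4$ equal pieces, and count pairs within the pieces. Outside $X$ this gives

$$
\sum_{i\ne j}w(d_{ij})\gtrsim\min(m^3/R^2,\,m^2/R)\ge\kappa^2m^{1+\beta}.
$$

Hence $\kappa^2m^{1+\beta}\|1_{X^c}G\|^2\lesssim T(G)+B(G)$, and (25) follows from (18). The required size of $m$ does not depend on $\kappa$.

We can now carry out the induction. Let $K_l=\pi+\kappa\sum_{l'>l}2^{-2\beta l'}$. For $l\ge l_0$ we prove

$$
H_{u_l,v_l}\ge S_{A_l}\quad\text{on }\mathcal C(K_l),\quad\text{for all }n\le2^l . \tag{26}
$$

The parameters start from $(u_0,v_0,A_*)$ at $l=l_0$. At step $l$, $u$ will increase, and $v$ and $A/A_*$ will decrease, each by at most $C2^{-\gamma l}$. We choose $l_0$, independently of $\kappa$, so large that $u_l$ and $v_l$ stay in their ranges, $A_l\ge A_*/2$, $K_l\le\pi+\kappa$, and (21) and (25) apply.

For $l=l_0$, write $F=F_1+F_2$, where $F_1$ is the component with all $|p_i|\le1$. By (19) there are no cross terms, and (26) holds for $F_1$. For $F_2$, (13) and (12) give

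$$
\|F_2\|^2\le\sum_i\langle F_2,\min(Y_i^2,1)F_2\rangle\le C_{l_0}(T+B)(F_2).
$$

Then (15) with $\sigma=1$ gives $S_{A_*}(F_2)\le A_*C'_{l_0}(T+B)(F_2)$. By (18), (26) holds if $\kappa$ is small enough. This fixes $\kappa$.

For the step from $l-1$ to $l$, put $m=2^l$. If $n\le m/2$, there is nothing to prove. If $n>m/2$ and $N<2R$, use (25) with $X$ empty. Otherwise apply (21) to a normalized $F\in\mathcal C(K_l)$, choosing $A$ so that $A'=A_{l-1}$.

Each $F_a$ belongs to $\mathcal C(K_{l-1})$ as a function of each block. Blocks with at most $m/2$ particles obey the induction hypothesis. For a larger block, use (25) with its arc extended by $R$ on both sides. The total weight for some particle to lie farther than $R$ from its assigned arc is at most $Cm\eta^5$, so the last term of (25) contributes at most $C\mathcal E$.

Under localization, the diagonal forms $U$, $B$ and $B'$ just acquire the weight $1-\omega(y,y)$. No derivative falls on the $\chi_I$, because $F$ vanishes on the lattice diagonal. With $\bar\omega={\rm Av}\,\omega(y,y)\lesssim\eta$, we therefore have

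$$
{\rm Av}\sum_aH^a_{u,v}(F_a)=H_{u,v}(F)+{\rm Av}\big[\mathcal I-V_{\rm fp}[\omega]\big](F)-\bar\omega\,(U+uB-vB')(F).
$$

Inserting this into (21) gives

$$
S_A(F)\le H_{u_{l-1},v_{l-1}}(F)+Cm^{-\gamma}(\kappa^2+B+B'+T/m).
$$

The terms $B$ and $B'$ are absorbed by passing to $u_l$ and $v_l$. By (18), the term $T/m$ amounts to a factor $1+Cm^{-1-\gamma}$ in front of $H_{u_l,v_l}$. Divide by this factor, and use $S^<\lesssim\kappa^2m$ and (20). For some $A''\ge(1-Cm^{-\gamma})A_{l-1}$, with $A''\le A_{l-1}$, we obtain

$$
H_{u_l,v_l}-S_{A''}\ge-C\kappa^2m^{-\gamma}\quad\text{on }\mathcal C(K_l). \tag{27}
$$

The constant in (27) must be removed, since it would otherwise be counted once for every block in later steps. Let $\Pi$ project onto the eigenfunctions with some $|p_i|>\kappa_{A''}$. By (19), the form on the left of (27) takes the same value on $F$ and on $\Pi F$, and $\Pi F$ is again in $\mathcal C(K_l)$. The right side may thus be multiplied by $\Pi$. On the other hand,

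$$
S_{A''}-S_{(1-\tau)A''}\ge\tau\kappa_{A''}^2\,\Pi\gtrsim\tau\kappa^2\,\Pi .
$$

Take $\tau$ to be a large enough multiple of $m^{-\gamma}$, and set $A_l=(1-\tau)A''$. This proves (26).

Finally, (18) and (26) give $H_{\rm lat}\ge S_{A_*/2}$ on all lattice states. This implies (6) with $\kappa_\lambda=(A_*/2)^{1/(2-\alpha)}$, and the theorem is proved.

We comment on the scope of the result. The inequality (6) holds at every density and assumes no permutation symmetry, so it also applies to the SU($n$) lattice models of Ref. [3] with odd coupling $\lambda\ge3$. The constant $\kappa_\lambda$ produced by the proof is extremely small, and we have not optimized it. The Jastrow eigenstates exist up to $\lambda(M+Q)+M\simeq N$, and we have not proved that they remain ground states throughout that range. Nor does the argument address the absolute ground state when the magnetization is varied.

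To summarize, at sufficiently small fixed density of holes and down spins, the low-energy spectrum of the anisotropic *t-J* model coincides exactly with that of the two-component Sutherland model. The window of coincidence has width $t\kappa_\lambda^2/4$ for every ring length. Thus the Jastrow ground state and the entire finite-size spectrum on the scale $1/N$ are established without assuming that the lattice model is integrable.
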